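# A short proof of the Flapan–Yu rigidity theorem for spatial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan and Yu proved that, in the absence of three kinds of splitting spheres, a symmetry of a graph in an irreducible 3-manifold can be realized with finite order after re-embedding. We give a short proof. One canonical decomposition of the exterior leaves a hyperbolic piece with a cusp for each edge, and filling in the cusps rebuilds the graph. It is therefore enough to know how a homeomorphism acts on the cusps.

## 1. The theorem

We follow the conventions of [FY]. Graphs are finite and connected, without loops or multiple edges. Homeomorphisms are diffeomorphisms except possibly at vertices. Homology is integral. The *sign* of a homeomorphism records whether it preserves or reverses orientation.

Let $\Gamma$ be an embedding of a graph $G$ in a closed, connected, orientable 3-manifold $M$. Its regular neighbourhood $N$ consists of a tube for each edge and a ball $N(v)$ for each vertex $v$, in which $\Gamma$ is a cone. Put $X=\overline{M-N}$ and $\Sigma=\partial X$. The surface $\Sigma$ is the union of an annulus $P_e$ for each edge $e$ and a planar surface $F_v=\Sigma\cap N(v)$ for each vertex $v$. The surface $F_v$ has one hole for each edge at $v$. Put $F=\bigcup_v F_v$.

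The splitting spheres of [FY] are the following.

- **Type I:** a sphere meeting $\Gamma$ in just one vertex, such that each complementary component meets $\Gamma$.
- **Type II:** a sphere meeting $\Gamma$ in just two vertices and $X$ in an incompressible annulus, such that the closure of each complementary component contains at least two edges.
- **Type III:** a pinched sphere meeting $\Gamma$ just at its pinch point, a vertex, and $X$ in an incompressible annulus, such that each complementary component meets $\Gamma$.

**Theorem.** *Suppose that every sphere in $M$ separates, and that $\Gamma$ has no sphere of type I, II or III. Then there are a closed, connected, orientable 3-manifold $M'$, an embedding $\Gamma'$ of $G$ in $M'$, and a finite group $\Phi$ of homeomorphisms of $(M',\Gamma')$ with the following property. For every homeomorphism $h$ of $(M,\Gamma)$, some $f\in\Phi$ induces the same automorphism of $G$ as $h$ and has the same sign. One can take*

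1. *$M'=S^3$, if $M=S^3$;*
2. *$M'$ a homology sphere, if $M$ is a homology sphere;*
3. *$M'$ the connected sum of $b_1(G)$ copies of $S^2\times S^1$, for any $M$.*

### Previous results

The Rigidity Theorem of Flapan and Yu [FY, Theorem 3.3 in the arXiv version] is this statement for irreducible $M$ and a single $h$, with $M'$ unspecified in (3). For 3-connected graphs in $S^3$ it is due to Flapan [F]. In that setting Flapan, Naimi, Pommersheim and Tamvakis treated all orientation-preserving symmetries at once [FNPT, Proposition 3]. Flapan and Tamvakis [FT] used the same method in irreducible manifolds.

The only proof of the full Rigidity Theorem that I know is the one in [FY]. It decomposes $X$ along tori, and then decomposes one piece along annuli. It finds an isometry of a hyperbolic piece and proves that this isometry is isotopic to $h$. It then extends the isometry, region by region, over the original vertex balls and the rest of a closed manifold.

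### What is new

The contribution is a simpler proof; the extra generality is a by-product. We keep the plan of these papers, which is to find a hyperbolic piece and refill it, and make three changes.

- **One decomposition.** The hypotheses imply that every incompressible annulus with boundary in $F$ has parallel ends in $\Sigma$. So cutting off such annuli does not change the surface $\Sigma$ with its marked edge annuli. One decomposition suffices, and all annuli are cut off in the same way.
- **No isotopy between $h$ and the isometry.** We need only that they act alike on the cusps, which follows directly from Mostow–Prasad rigidity.
- **One canonical filling.** We discard the old graph and build a new one from the cusps, filling closed horocycles with discs and spheres with balls. Isometries then extend automatically.

This removes from the proof in [FY] the preliminary torus decomposition, the appeal to Johannson's theory to deform homotopies, Waldhausen's isotopy theorem, and Bonahon's uniqueness theorem for sphere systems. No deep result is added, and no lemma of [FY] is assumed.

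The coning of annuli in Step 1 and the count that excludes $I$-bundles in Step 2 come from [FY]. Recognizing the symmetries of a hyperbolic graph by their action on meridians is a familiar idea; see [HHMP].

## 2. Tools

Apart from textbook facts, such as the theorems of Kneser and Alexander in [Ha], we quote two classical results. Both are also used in [FY].

Let $W$ be a compact, connected, orientable 3-manifold and $E\subset\partial W$ a nonempty surface. Call $(W,E)$ *hyperbolic* if $W$ is obtained from a complete finite-volume hyperbolic manifold $\widehat W$ with totally geodesic boundary by cutting off its ends along horospherical cross-sections, and $E$ is what remains of the geodesic boundary.

The cross-sections are flat tori and flat annuli with geodesic boundary [FP, §1]. We call them the *cusps* of $W$. We give them all the same small area, so that the isometries of $\widehat W$ preserve $W$. These isometries form a finite group $\operatorname{Isom}(W)$, since they act faithfully on the double of $\widehat W$, a finite-volume hyperbolic manifold.

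**Theorem A** (Jaco–Shalen [JS], Johannson [Jo], Thurston [Th]; see [Bo], [Mor]). *Let $X$ be a compact, connected, orientable, irreducible 3-manifold. Let $F\subset\partial X$ be a nonempty compact incompressible surface whose components have negative Euler characteristic and whose complement in $\partial X$ consists of annuli. Then there is a finite union $\mathcal A$ of disjoint, properly embedded, incompressible tori and annuli, with $\partial\mathcal A\subset\operatorname{int}F$, such that:*

- *every diffeomorphism of $(X,F)$ is isotopic, through diffeomorphisms of the pair, to one preserving $\mathcal A$;*
- *for each piece $W$ of $X$ cut along $\mathcal A$, either $W$ is Seifert fibred, or $W$ is an $I$-bundle with $\partial I$-bundle $W\cap F$, or $(W,W\cap F)$ is hyperbolic.*

**Theorem B** (Mostow [Mos], Prasad [P]). *Every automorphism of a discrete subgroup of finite covolume in $\operatorname{Isom}(\mathbb H^3)$ is conjugation by an isometry.*

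We also need three standard lemmas, which we prove. The proof of Lemma 2 is the usual uniqueness argument for prime decompositions [Ha], and Lemma 3 is the trick behind Fox's re-embedding theorem [Fox].

**Lemma 1.** *Let $(W,E)$ be hyperbolic with at least one cusp, and let $h$ be a diffeomorphism of $(W,E)$. Then some $f\in\operatorname{Isom}(W)$ permutes the cusps as $h$ does, induces the same maps on the first homology of the torus cusps, and has the same sign.*

*Proof.* Extend $h$ to $\widehat W$ as a product on the ends. The universal cover of $\widehat W$ is a region $C\subset\mathbb H^3$ bounded by infinitely many disjoint planes. The deck group and the reflections in these planes generate a discrete group $\Lambda$ with $\mathbb H^3/\Lambda=\widehat W$. A lift of $h$ to $C$ extends by reflection to a homeomorphism $\tilde h$ of $\mathbb H^3$ normalizing $\Lambda$. By Theorem B, some isometry $\tilde f$ induces the same automorphism of $\Lambda$.

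A reflection determines its plane, so $\tilde f$ permutes the planes bounding $C$. Hence it preserves $C$ and descends to some $f\in\operatorname{Isom}(W)$. Likewise, a horosphere lying over a cusp is determined by its translation group $\mathbb Z^2\subset\Lambda$. So $\tilde f$ and $\tilde h$ take it to the same horosphere and induce the same isomorphism of translation groups. This isomorphism determines the sign and, for a torus cusp, the map on homology. ∎

**Lemma 2.** *Let $X$ be a compact, connected, orientable 3-manifold with connected boundary $\Sigma$ of positive genus. For a finite union $S$ of disjoint spheres in $\operatorname{int}X$, form $X_S$ by cutting along $S$, keeping the piece containing $\Sigma$, and capping its boundary spheres with balls. Then $X_S$ is irreducible for some $S$. For this $S$ and every diffeomorphism $h$ of $X$, the map $h|_\Sigma$ extends to a diffeomorphism of $X_S$.*

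*Proof.* The first claim is Kneser's theorem. Put $S'=h(S)$. Since $h$ induces a diffeomorphism $X_S\to X_{S'}$, it suffices to show that $X_S\cong X_{S'}$ rel $\Sigma$.

Adding spheres to $S$ does not change an irreducible $X_S$ rel $\Sigma$, because it replaces balls by balls. Neither does surgering a sphere $S_0\subset S$ along a disc: first add the two resulting spheres, and then delete $S_0$, which cobounds a thrice-punctured 3-sphere with them. Surgeries along innermost discs of $S'$ make $S$ disjoint from $S'$. Then $X_S\cong X_{S\cup S'}\cong X_{S'}$ rel $\Sigma$. ∎

**Lemma 3.** *Let $K$ be a region in a homology sphere $M$, bounded by a sphere or a torus. In the torus case, exactly one slope $\lambda$ on $\partial K$ is null-homologous in $K$. Replace $K$ by a ball, or by a solid torus with meridian $\lambda$, respectively. The result is a homology sphere, and it is $S^3$ if $M=S^3$.*

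*Proof.* Put $L=\overline{M-K}$. Mayer–Vietoris gives $H_1(\partial K)\cong H_1(K)\oplus H_1(L)$. In the sphere case $H_1(L)=0$, and $K$ is already a ball if $M=S^3$.

In the torus case $\chi(K)=\chi(L)=0$, so both summands are infinite, and hence both are $\mathbb Z$. Thus $\lambda$ exists, is unique, and generates $H_1(L)$. The filling therefore kills $H_1(L)$. If $M=S^3$, then $K$ or $L$ is a solid torus, by Alexander's theorem. If $K$ is, nothing has changed. If $L$ is, then $\lambda$ is a longitude of $L$, and the result is $S^3$. ∎

## 3. Proof of the theorem

A graph with at most three edges can be drawn in an equatorial $S^2\subset S^3$ so that a finite group of isometries induces all its automorphisms. Adjoining the reflection in $S^2$ supplies both signs, and doubling an invariant regular neighbourhood gives (3). So assume that $G$ has at least four edges.

### Step 1. Annuli have parallel ends

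The absence of splitting spheres is used only to prove the following.

**(a)** *$F$ is incompressible in $X$, and every vertex has valence at least three.*

**(b)** *Every incompressible annulus $A\subset X$ with $\partial A\subset\operatorname{int}F$ cuts off a region $R_A\subset X$ such that $B_A=R_A\cap\Sigma$ is an annulus. Either $B_A\subset F$, or $B_A$ is a regular neighbourhood of one $P_e$.*

Let $A\subset X$ be a properly embedded disc or annulus whose boundary curves lie in $\operatorname{int}F$ and bound no discs there. Each of these curves has holes on both sides of it in its sphere $\partial N(v)$. Disjoint discs in the vertex balls cap $A$ off to a sphere, which separates $M$. Hence $A$ separates $X$, and coning each boundary curve to its vertex gives a sphere or pinched sphere $A^*$ with two complementary components.

- If $A$ were a disc, $A^*$ would be of type I. So $F$ is incompressible.
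- Suppose $A$ joins $F_v$ to $F_w$, with $v\ne w$. As $A^*$ is not of type II, one side contains at most one edge. Both $v$ and $w$ have an edge on that side, so it is an edge $e=vw$. Each curve of $\partial A$ thus encircles just the hole of $e$, and $\partial A$ bounds a regular neighbourhood of $P_e$.
- Suppose $\partial A\subset F_v$. It cuts $\partial N(v)$ into an annulus, on one side of $A^*$, and two discs, on the other. The discs meet $\Gamma$. As $A^*$ is not of type III, the annulus misses $\Gamma$, and so lies in $F_v$.

This proves (b), with $R_A$ the side of $A$ containing the annulus just found.

If a vertex $u$ had only one neighbour $v$, the disc $F_u\cup P_{uv}$, pushed into $X$, would compress $F_v$. If $u$ had exactly two neighbours $v,w$, push the annulus $P_{vu}\cup F_u\cup P_{uw}$ into $X$. It is incompressible because $F$ is. Coning it off gives a sphere with two edges on one side and at least two on the other, which is of type II. This proves (a).

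By uniqueness of regular neighbourhoods, we need only consider homeomorphisms $h$ that restrict to diffeomorphisms of $(X,F)$. Both the induced automorphism $\sigma$ of $G$ and the sign are determined by $h|_\Sigma$. By Lemma 2 we may therefore replace $X$ by $X_S$, and $M$ by $N\cup X_S$. Properties (a) and (b) persist, because discs and annuli can be pushed off the capping balls. If $M$ was $S^3$ or a homology sphere, it remains so by Lemma 3.

From now on $X$ is irreducible, and $h$ is any diffeomorphism of $(X,F)$, with $h(P_e)=P_{\sigma(e)}$.

### Step 2. The hyperbolic piece

By (a), Theorem A applies to $(X,F)$, and we may assume $h(\mathcal A)=\mathcal A$.

Consider the regions $R_A$ for the annuli $A$ of $\mathcal A$. No two of them cover $X$, since the complement of an annulus in $\Sigma$ is not planar. So any two are nested or disjoint. Remove the maximal ones from $X$. The new boundary $\Sigma'$ is obtained from $\Sigma$ by replacing each maximal $B_A$ with $A$.

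Put $Q_e=A$ if $P_e$ lies in a maximal $B_A$, and $Q_e=P_e$ otherwise. By (b),

$$(\Sigma',\{Q_e\})\cong(\Sigma,\{P_e\}),\tag{$*$}$$

by a homeomorphism respecting the labels $e$.

Now cut along the remaining tori of $\mathcal A$, and let $W$ be the piece containing $\Sigma'$. Its other boundary components are tori. The construction depends only on $(X,F,\mathcal A)$, so $h$ induces a diffeomorphism of $W$ with $h(Q_e)=Q_{\sigma(e)}$.

The piece $W$ is not Seifert fibred, because $\chi(\Sigma')<0$. It meets every $F_v$, because $\chi(F_v)<0$ and only annuli were removed from $F_v$. So $W\cap F$ has at least four components, whereas the $\partial I$-bundle of a connected $I$-bundle has at most two. Hence $(W,W\cap F)$ is hyperbolic, and each $Q_e$ is a cusp.

Let $f$ be the isometry that Lemma 1 associates to $h$. It has the same sign as $h$, and $f(Q_e)=Q_{\sigma(e)}$. Thus $f$ lies in the finite group

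$$\Phi_0=\{\varphi\in\operatorname{Isom}(W):\varphi\text{ permutes the }Q_e\},$$

which does not depend on $h$.

### Step 3. Rebuilding the graph

All gluings below use invariant collars, so the extended actions are smooth.

Each $Q_e$ is a flat cylinder $S^1\times I$. Attach a 2-handle $D^2\times I$ along it, and extend $\Phi_0$ linearly over the discs. Call the result $W^+$. By $(*)$, the handles turn $\Sigma'$ into one sphere for each vertex of $G$. A finite group acting smoothly on a union of 2-spheres preserves round metrics on them. So we can fill these spheres with Euclidean balls and again extend linearly.

The handles and balls form a handlebody $N'$. By $(*)$, the cores of the handles, continued radially to the centres of the balls, form a copy $\Gamma'$ of $G$. The group $\Phi_0$ acts on $W\cup N'$, preserving $N'$ and $\Gamma'$. The element $f$ permutes the edges of $\Gamma'$ as $\sigma$ does. By (a), a vertex is determined by its incident edges, so $f$ induces $\sigma$.

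Double $N'$ and let $\Phi_0$ act on both halves. The double is the connected sum of $b_1(G)$ copies of $S^2\times S^1$. This proves (3).

### Step 4. Filling the tori

Now let $M$ be a homology sphere, possibly $S^3$. Every closed connected surface in $M$ separates. So $W$ is embedded in $M$, and each torus $T\subset\partial W$ bounds a region $K_T\subset X$ on the side away from $W$. Let $\lambda_T$ be the slope that is null-homologous in $K_T$.

Since $h$ permutes the regions $K_T$, it permutes the slopes $\lambda_T$. By Lemma 1, so does $f$. Thus $f$ lies in the subgroup $\Phi\le\Phi_0$ of elements permuting these slopes.

The flat torus $T$ is fibred by the closed geodesics of slope $\lambda_T$. Filling each of them with a Euclidean disc attaches a solid torus with meridian $\lambda_T$, and $\Phi$ extends linearly over the discs. Doing this for every $T$ turns $W\cup N'$ into a closed manifold $M'$. The finite group $\Phi$ acts on $(M',\Gamma')$, and $f$ induces $\sigma$ with the correct sign.

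It remains to identify $M'$. Choose one boundary circle of each $Q_e$. These circles are disjoint and lie on the spheres $\partial N(v)$, so they bound disjoint discs in the balls $N(v)$. The 2-handles of Step 3 can therefore be attached inside $M$, on the far side of $\Sigma'$ from $W$. This embeds $W^+$ in $M$.

Its complement consists of the regions $K_T$ and of regions each bounded by one sphere. The manifold $M'$ is obtained from $M$ by replacing these disjoint regions, one at a time, as in Lemma 3. Hence $M'$ is a homology sphere, and $M'=S^3$ if $M=S^3$. This proves (1) and (2). ∎
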